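# The exact asymptotics of the tile complexity of scaled shapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soloveichik and Winfree proved that the least number $n$ of tile types that self-assemble a shape at some scale satisfies $n\log n=\Theta(K)$, where $K$ is the Kolmogorov complexity of the shape. Their two bounds differ by a factor of 60. We prove that, for every shape,
$$K=n\log_2\frac{16\,n^3}{e^3\ln^4 n}+o(n).$$
This determines the information carried by a tile type to within $o(1)$ bits. We deduce the same asymptotics for almost all $N\times N$ squares, without scaling. We also answer their question about non-diagonal strength functions at unbounded temperature.

## 1. Introduction

### The model

We use the Tile Assembly Model of [10]. A *tile type* is a unit square with a glue on each side. A *system* consists of finitely many types, a single seed tile, an integer strength function $\mathrm{str}$ on pairs of glues, and a temperature $\tau\ge1$. Except in Theorem 4 and Section 6, strengths are *diagonal*: different glues interact with strength 0. The null glue always has strength 0.

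A tile may attach at a vacant location if its total interaction with its neighbours is at least $\tau$. *Assemblies* are obtained from the seed by finitely many attachments. An assembly is *terminal* if nothing can attach to it. It is *uniquely produced* if every assembly can grow into it.

For a finite connected $S\subset\mathbb Z^2$, let $S^c$ be obtained by replacing each point by a $c\times c$ block. The *shape* $\tilde S$ is the class of $S$ under scaling and translation. Fix a universal machine $U$, and let $K(\tilde S)$ be the length of a shortest program listing a member of $\tilde S$. We consider three tile complexities, $K^*_{sa}\le K_{sa}\le K^{(2)}_{sa}$.

- $K_{sa}(\tilde S)$ is the least number of types in a system that uniquely produces an assembly of shape $\tilde S$.
- $K^{(2)}_{sa}(\tilde S)$ also requires $\tau=2$ and strengths in $\{0,1,2\}$.
- $K^*_{sa}(\tilde S)$ requires only that terminal assemblies exist and all have shape $\tilde S$. Any temperature and negative strengths are allowed.

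Throughout, $\log=\log_2$.

### Previous results

The main theorem of Soloveichik and Winfree [10, Theorem 4.1], with the constants from its proof, is
$$(\tfrac14-\varepsilon)K(\tilde S)-O(1)\le K_{sa}(\tilde S)\log K_{sa}(\tilde S)\le(15+\varepsilon)K(\tilde S)+O(1).$$
In [10, §6.1] they raise the problem of improving these constants.

For $N\times N$ squares, Adleman, Cheng, Goel and Huang [1] showed that $O(\log N/\log\log N)$ types suffice. Rothemund and Winfree [7] showed that this order is necessary for almost all $N$. Chen, Doty and Seki [3] bounded the number of behaviours of $n$-type systems, at any temperature, by $168^nn^{4n+2}$.

Later work on scaled shapes changes the model. Examples are temperature programming [11], tile deletion [5], three dimensions [6], and high-temperature two-handed assembly [9]. To my knowledge, the leading constant in the original model has not been determined, either for shapes or for squares.

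For non-diagonal strengths at bounded temperature, the method of Aggarwal et al. [2] gives $K=\Theta(n^2)$. Whether the bound on the temperature can be relaxed is left open in [10, §6.2].

### New results

Put
$$F(n)=n\log\frac{16\,n^3}{e^3\ln^4n},\qquad E(n)=\frac{n\log\log n}{\log n}.$$

**Theorem 1.** Let $\tilde S$ be any shape, and let $n\ge3$ be any one of $K^*_{sa}(\tilde S)$, $K_{sa}(\tilde S)$, $K^{(2)}_{sa}(\tilde S)$. Then
$$K(\tilde S)=F(n)+O(E(n)).$$
Consequently, as $k=K(\tilde S)\to\infty$,
$$n=\frac{k}{3\log k-7\log\log k-\gamma+o(1)},\qquad \gamma=\log\frac{27e^3\ln^42}{16}\approx2.968. \tag{1}$$

Thus both constants in the theorem of [10] can be taken arbitrarily close to $1/3$. Also, high temperature, negative strengths and nondeterminism together save only $O(n\log\log n/\log^2n)$ types, on any shape.

The construction behind Theorem 1 also controls the scale.

**Theorem 2.** For every Turing machine $V$ there are integers $\kappa,n_0$ with the following property. Let $n\ge n_0$ and $1\le r\le\log n$ be integers, and let $s$ be a binary string with
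$$|s|\le F(n)-\kappa\left(E(n)+\frac{n\log 2r}{r}\right).$$
Suppose $V(s)$ halts in $t$ steps, and put $c_0=(n^r+t)^\kappa$. Suppose its output is either a finite connected set $S$, in which case put $c=c_0$, or such a set together with an integer $c\ge c_0$. Then a system with at most $n$ types, $\tau=2$ and strengths in $\{0,1,2\}$ uniquely produces an assembly with domain $S^c$.

Taking $r=1$ gives the optimal constant $1/3$ at polynomial scale.

**Corollary 3.** Put $k=\log N$. The tile complexity of the unscaled $N\times N$ square is at most the right side of (1) for all $N$, and equals it on a set of $N$ of density 1. In particular, it is $(\frac13+o(1))\log N/\log\log N$ for almost all $N$.

**Theorem 4.** Let $20\le\tau\le\infty$. Allow nonnegative symmetric strengths that need not be diagonal, and any temperature at most $\tau$. Let $n$ be the least number of types that uniquely produce an assembly of shape $\tilde S$. For large $n$,
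$$K(\tilde S)=\Theta\bigl(n^2\log\min(n,\tau)\bigr),$$
uniformly in $\tau$. So the bound on the temperature in [10, §6.2] cannot be relaxed.

### The idea

The encodings of [1,10] store $\Theta(\log n)$ bits in a tile that is called up by known inputs. We store information in all four glues, including the inputs. To recover it, the assembly tests many guesses about its own tile set in parallel. Exactly one guess succeeds. That branch then computes where all the other branches stall, and fills the holes they leave.

The best number of glues is about $2n/\ln n$ per axis. Ordinary tiles for writing and reading these glues would waste $\Theta(n)$ bits, so we make those tiles carry information as well.

We borrow zig-zag machine simulation and counters from [4,7], and growth along a spanning tree from [10].

## 2. Counting systems

We use the following fact. Given $M$ real linear forms $f_i$ in $d$ variables, the number of sets $\{i:f_i(x)\ge0\}$ is at most
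$$\sum_{i\le d}\binom Mi\le y^{-d}e^{My}\qquad(0<y\le1). \tag{2}$$
Indeed, any $d+1$ of the forms are linearly dependent, so they cannot realize all $2^{d+1}$ patterns. The Sauer–Shelah lemma [8] then gives the binomial sum, which is at most $y^{-d}(1+y)^M$.

**Proposition 5.** Suppose a diagonal system with at most $n$ types has a terminal assembly. Then some terminal assembly, translated so that its seed is at the origin, has a domain of Kolmogorov complexity at most $F(n)+O(E(n))$.

*Proof.* Regard horizontal (east/west) and vertical (north/south) glues as different. Regard null as an ordinary glue of strength 0 on each axis. Join two types if they share a glue, and discard the types outside the component of the seed, since they never attach. As $F$ and $E$ are eventually increasing, we may assume that exactly $n$ types remain and that $n$ is large.

Let there be $p$ horizontal and $p'$ vertical glues, and put $m=p+p'$. We first count tile sets with a marked seed, up to renaming glues.

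Start a list with the seed type, and number glues in order of first occurrence on the list. Process the glues in numerical order. To process a glue, examine the types containing it. Whenever one of them has an unnumbered glue, append it to the list and mark one side carrying the processed glue as its *parent side*. By connectivity, every glue gets a number. The list has $j\le m$ members.

Classify the $4j$ listed sides as first occurrences ($m$ of them), parent sides ($j-1$ of them), or other sides. There are at most $81^m$ classifications. The classification determines the glues at first occurrences. The parent glues form a nondecreasing sequence, for which there are at most $4^m$ choices. Every other side, listed or not, has at most $p$ or $p'$ possible glues, according to its axis. The $n-j$ unlisted types are distinct and unordered.

Put $z=n/(2\ln n)$, $P=\max(p,z)$ and $P'=\max(p',z)$. For given $p,p',j$, the number of tile sets is at most
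$$\frac{324^m(PP')^{2n}}{z^{m+j-1}(n-j)!}\le\frac{z\,(PP')^{2n}}{n!}\left(\frac{1296\ln^2n}{n}\right)^m.$$
Here we used $n!\le n^j(n-j)!$ and $(n/z)^j\le(2\ln n)^m$.

As in [3,10], the dynamics depend only on the tile set and on a table saying which subsets of the sides of each type have total strength at least $\tau$. This table is a pattern of $16n$ linear forms in $m+1$ variables. By (2) with $y=1/\ln n$, there are at most $(\ln n)^{m+1}e^{16n/\ln n}$ tables.

Let $\Lambda=\ln\bigl(n/(1296\ln^3n)\bigr)$. For given $p,p',j$, the number of pairs (tile set, table) is therefore at most
$$\frac{n\,e^{16n/\ln n}}{n!}\cdot P^{2n}e^{-\Lambda p}\cdot P'^{\,2n}e^{-\Lambda p'}.$$
The maximum of $x^{2n}e^{-\Lambda x}$ over $x>0$ is $(2n/(e\Lambda))^{2n}$, and $z\le2n/(e\Lambda)$. So each of the last two factors is at most this maximum. Summing over at most $4n^3$ triples $(p,p',j)$ gives at most
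$$4n^4e^{16n/\ln n}\left(\frac en\right)^n\left(\frac{2n}{e\Lambda}\right)^{4n}=2^{F(n)+O(E(n))}$$
pairs.

Given $n$, the realizable pairs can be enumerated up to renaming, without repetition. A program containing $n$ and an index in this enumeration can search all assembly sequences and print the first terminal assembly it finds. ∎

## 3. Two tools

### Unique production

Call a system with nonnegative strengths *oriented* if its non-null sides are divided into *inputs* and *outputs* so that:

- positive interactions occur only between an input and an output;
- the seed has no inputs;
- no proper subset of the inputs of a type can reach strength $\tau$.

A type *fits* at a location $z$ of an assembly $\alpha$ if the neighbours of $z$ give its inputs total strength at least $\tau$. The location may be occupied. The next lemma is a variant of local determinism [10].

**Lemma 6.** Let $\alpha$ be an assembly of an oriented system. Suppose that whenever a type fits at a location $z$, it is the type of $\alpha$ at $z$. Then $\alpha$ is uniquely produced.

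*Proof.* By induction, no assembly has an input facing a vacant location, and every tile attaches through all its inputs. Hence a tile that attaches to a subassembly of $\alpha$ fits in $\alpha$, and so belongs to $\alpha$. Thus every assembly is contained in $\alpha$. It grows into $\alpha$ by following an assembly sequence for $\alpha$ and skipping the tiles already present. ∎

In Sections 3–5 the temperature is 2. Every non-null glue has a fixed direction of travel, from outputs to inputs. Every non-seed type has one input of strength 2 or two inputs of strength 1, and no two types have the same inputs. Unspecified sides are null. These systems are oriented. An output in an assembly is *used* if it meets a matching input.

### Programmable rectangles

We use a fixed finite alphabet of *interface symbols*. Each non-null symbol has an upward and a downward version as a glue. The alphabet includes null, `start` (strength 2), and `0`, `1`, `end` (strength 1). A *message* is `start`, followed by bits, followed by `end`.

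A *plotter* is a deterministic Turing machine with one multi-track tape. The tape is a finite interval that initially holds a message. The plotter may append a cell at either end, and when it does so it irrevocably names a *near symbol* for that cell. When it halts, it has written a *far symbol* in every cell. It has also specified a height $H=2J+2+\epsilon$, where $\epsilon\in\{0,1\}$ and $J$ is written in binary, low bit first, from the start cell.

A run of $t$ steps is *admissible* if $H\ge2t+4$ and, after each number $i$ of steps, $i+1$ fits in binary between the start cell and the right end.

**Lemma 7.** For every plotter there is a finite set of types with the following property. Suppose a row of tiles presents, on its north side, a message whose run is admissible. Consider the rectangle of height $H$ directly above that row whose columns are those of the final tape. If it is vacant, it can be filled so that:

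1. its north side shows the far symbols, and its south side shows the near symbols in the appended columns;
2. all its other outputs are used, except for certain strength-1 glues on its east and west sides.

Moreover, every two-input type in the set has a *key* input. Key glues are private to the set and are always used in the filled rectangle. All types accepting a given key glue have the same input sides.

*Proof.* Simulate the plotter by a finite automaton that sweeps the whole tape, alternately rightwards and leftwards. Sweeps 0 and 1 read the message and mark the start cell and the two ends. For $i\ge1$, sweeps $2i$ and $2i+1$ perform one step of the plotter, unless it has halted. Sweep $2i$ also increments a binary counter, anchored at the start cell, to $i$.

After the plotter halts, each rightward sweep compares the counter with $J$. On equality, the automaton makes $1+\epsilon$ more sweeps and stops. By admissibility the counter never overflows, and there are exactly $H$ sweeps.

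Represent sweep $y$ by row $y$, with one tile for each cell visited. The inputs are as follows.

- The first tile of a row receives the state and its tape symbol from the south, with strength 2.
- A tile for an appended cell receives the state and the near symbol from its predecessor, with strength 2.
- Every other tile receives the state from its predecessor and its tape symbol from the south, each with strength 1.

The outputs are given by the automaton's transition. The south inputs of row 0 are the message glues. The north outputs of the last row are the far symbols.

It remains to fill the space under the appended cells. The two end tiles of each row output on their outer sides a strength-1 *ruler* glue, which says whether this is row 0. The tile that appends a cell outputs southwards a strength-1 *falling* glue, which records the near symbol and the end of the tape concerned. A filler type accepts a falling glue from the north and a ruler glue from the inner side, and copies the ruler glue outwards. It copies the falling glue southwards, except in row 0, where it outputs the near symbol instead.

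By induction on the appended columns, each is filled down to row 0. Only the outermost ruler glues are unused. The keys are the strength-1 state glues and the falling glues. ∎

A mirror copy of this tile set, with its own private glues, builds rectangles downwards from messages presented on south sides.

Call a message of length $\lambda$ *easy* if the plotter can compute the following in $O(\lambda)$ steps, within its initial cells: the horizontal extent and height of the desired rectangle, and the two symbols of any given column. The plotter can then treat the columns one at a time, walking between its workspace and a marker. For a rectangle of width $m$ this takes $O(m^2)$ steps. So for large $m$ the run is admissible whenever
$$m^3\le H<2^\lambda. \tag{3}$$

## 4. Storing and testing information

Assume $n$ is large. Let $h=2^\ell$ be the largest power of two not exceeding $n/\ln^4n$, and put
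$$g=\lfloor2n/\ln n\rfloor,\qquad q=\lfloor(n-4g-n/\ln^2n)/r\rfloor.$$

### Payload types

There are $g$ horizontal *data glues*, travelling east, and $g$ vertical ones, travelling north. Each data glue $a$ has an *address* $(u_1(a),\dots,u_6(a))$ consisting of six $\ell$-bit words. For each axis and each position $1,\dots,6$, a separate family of $h$ *address glues* represents these words. All these glues have strength 1.

The *payload types* are listed below, where $a,a'$ are horizontal and $b,b'$ are vertical.

| Type | Inputs | Outputs |
|---|---|---|
| $\mathsf A_a$ | north $u_1(a)$, west $u_2(a)$ | south $u_3(a)$, east $a$ |
| $\mathsf C_a$ | west $a$, south $u_4(a)$ | east $u_5(a)$, north $u_6(a)$ |
| $\mathsf B_b$ | west $u_1(b)$, south $u_2(b)$ | east $u_3(b)$, north $b$ |
| $\mathsf D_b$ | south $b$, east $u_4(b)$ | north $u_5(b)$, west $u_6(b)$ |
| $\mathsf X_{a,b,a',b'}$ | west $a$, south $b$ | east $a'$, north $b'$ |

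All $4g$ types in the first four rows are present, together with $qr$ types $\mathsf X$. They are chosen in $R=2g+q$ *rounds*.

**Address rounds.** There is one for each data glue $a$. On each axis, fix disjoint sets $I_a$, each consisting of $\lfloor h^2/g\rfloor$ lexicographically consecutive pairs of words. Choose $(u_1,u_2)\in I_a$, and choose $u_3,u_6$ freely. Choose $(u_4,u_5)$ among the first $h^2-g$ pairs not already chosen for an earlier glue of that axis.

**Data rounds.** These come after the address rounds, and there are $q$ of them. Fix $q$ disjoint *buckets*, each consisting of $\lfloor g^2/q\rfloor$ consecutive pairs $(a,b)$. In each round, choose $r$ distinct pairs from its bucket, and arbitrary outputs $(a',b')$ for each. Include the corresponding $r$ types $\mathsf X$.

No two payload types have the same inputs. The number $Q_j$ of options in round $j$ does not depend on earlier choices. Number the options lexicographically from 0, and let $i_j$ be the one chosen.

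**Lemma 8.** $\sum_j\log Q_j\ge F(n)-O\bigl(E(n)+n\log(2r)/r\bigr)$.

*Proof.* An address round has $Q_j=\lfloor h^2/g\rfloor h^2(h^2-g)$, so $\ln Q_j=5\ln n-O(\ln\ln n)$. The $2g$ address rounds therefore contribute $20n-O(E(n))$ to $\sum\ln Q_j$.

Put $\mu=\ln(16en^3/\ln^4n)$. A data round has $Q_j=\binom{\lfloor g^2/q\rfloor}{r}g^{2r}$. Since $q\le n/r$ and $r!\le e\sqrt r\,(r/e)^r$,
$$Q_j\ge\frac{(g^2r/n-2r)^r\,g^{2r}}{r!},\qquad\text{and so}\qquad\ln Q_j\ge r\mu-O(\log2r).$$
Now $qr=n-8n/\ln n+O(n/\ln^2n)$ and $\mu=3\ln n-O(\ln\ln n)$. Hence $qr\mu=n\mu-24n+O(E(n))$. The main terms add up to $n(\mu-4)=F(n)\ln2$. ∎

For large $\kappa$, the hypothesis of Theorem 2 thus gives $2^{|s|+1}\le\prod Q_j$. We take $(i_1,\dots,i_R)$ to be the mixed-radix digits of the integer with binary expansion $1s$.

### Test boxes

A test box checks a claim about the payload. There are three kinds, whose cores are shown below. Letters are *payload cells*. The cells marked $i$ form a path, called *wire $i$*. Dots are other cells.

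```
 horizontal test     vertical test       data test

                     6 6 6 6 6 6 6
                     6 5 5 5 5 5 6       . . . 8 8 8 8 8 8
                     6 5 4 4 4 5 6       . . . 8 7 7 7 7 8
 1 1 1 6 6 6 6       6 D 4 . 4 5 6       1 1 1 D 7 . . 7 8
 1 2 A C 5 5 6       1 B 3 3 4 5 6       1 2 A X C 6 6 7 8
 1 2 3 4 4 5 6       1 2 2 3 4 5 6       1 2 3 B 5 5 6 7 8
 1 2 3 . 4 5 6       1 . 2 3 4 5 6       1 2 3 4 . 5 6 7 8
```

In the first two kinds, wire $i$ ends at the payload side carrying $u_i$. In the data test:

- wires 1, 2 end at the $u_1,u_2$ sides of A;
- wires 3, 4 end at the $u_1,u_2$ sides of B;
- wires 5, 6 end at the $u_4,u_5$ sides of C;
- wires 7, 8 end at the $u_4,u_5$ sides of D.

A wire is *inbound* if it ends at an input side, and *outbound* otherwise.

Put $x_i=i(\ell+1)$. A box with $p$ wires has columns $0,\dots,x_p+1$ and rows $0,\dots,15$. Row 0 is the *rail*. Place the lower left corner of the core at $(1,9)$. Extend wire $i$ from the bottom of the core down to row $i$, then east to column $x_i$, then down to row 1. As $\ell>9$, the wires are disjoint.

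Define a directed graph on the cells of the box, with these edges.

1. The rail runs from west to east.
2. An inbound wire $i$ runs from the rail cell $(x_i,0)$ to its payload cell. An outbound wire runs the other way.
3. Adjacent payload cells are joined in the direction of the data glue.
4. The first cell of each outbound wire has a second incoming edge, from an adjacent cell of an inbound wire. In the first two kinds, wires 3, 5, 6 receive it from wires 2, 4, 1 respectively. In the data test, wires 6, 8 receive it from wires 5, 7.
5. All remaining cells are *padding*. They form a fixed forest directed away from the rail and wire cells, in which the last column is a path running up from the last rail cell. This is possible because the non-payload cells form a connected set.

An outbound wire depends only on inbound wires of smaller index, so the graph is acyclic.

A *claim* is a list of $\ell$-bit words $v_1,\dots,v_p$. The row below the box, its *floor*, shows a strength-1 interface symbol naming the kind under column 0. It shows the bits of $v_i$ under columns $x_i-\ell,\dots,x_i-1$, and null elsewhere.

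Each non-payload cell of each kind has its own types. An edge between two such cells carries private glues labelled by the kind, the edge and a value. These have strength 2 if the receiving cell has one input, and strength 1 if it has two. An edge at a payload cell carries the strength-1 glues in the table, which is the reason for item 4. The types act as follows.

- Rail cell 0 accepts a strength-1 glue `go` from the west and the kind symbol from the south. It sends the empty word east.
- A rail cell above a bit appends that bit to the word it receives, and sends the result east.
- Rail cell $x_i$ receives $v_i$. If wire $i$ is inbound, the cell sends $v_i$ into the wire. If wire $i$ is outbound, the cell has a type only when the wire delivers the same word. In both cases it sends the empty word east.
- The last rail cell outputs `go` eastwards.
- Wire cells copy their word. The edges in items 4 and 5 carry the empty word.

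There are $O(\ell)$ cells, with at most $h$ types each.

To *evaluate* a box, visit its cells in topological order. At each cell, place the type meant for that cell whose inputs are all supplied, if there is one. At a payload cell, the types meant for it are those with its letter. The cells left vacant form the *hole*. The test *passes* if the hole is empty.

**Lemma 9.** A nonempty hole is connected and contains the whole last column. For each kind, the hole is determined by which of at most nine specified cells are filled.

*Proof.* The hole is closed under following edges. Every non-padding cell has a directed path to the last rail cell, and from there up the last column. A vacant padding cell has a vacant parent. This proves the first statement.

Now exclude rail cell 0, the at most five payload cells, and the at most three rail cells that compare words. Every other cell is filled exactly when its predecessors are. ∎

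### Candidates

For each option $i$ in round $j$ we define a list of tests, called *candidate $i$*.

In an address round, the list is one horizontal or vertical test, whose claim is the proposed address. In a data round, it has one data test for each proposed type $\mathsf X_{a,b,a',b'}$, with claim
$$u_1(a),\,u_2(a),\,u_1(b),\,u_2(b),\,u_4(a'),\,u_5(a'),\,u_4(b'),\,u_5(b').$$

The rounds have three properties.

**(R1)** We have $R\le n^2$ and $Q_j\le n^{6r}$. A candidate has at most $2r$ tests, computable in time $n^{O(1)}$ from the parameters, $i$, and $i_1,\dots,i_{j-1}$.

**(R2)** When supplied with `go`, all tests of candidate $i$ pass if and only if $i=i_j$.

**(R3)** The hole of any test in round $j$, with or without `go`, is computable in time $n^{O(1)}$ from the parameters, the test, and $i_1,\dots,i_j$.

Property (R1) follows from the definitions and the usual unranking of subsets by binomial coefficients.

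For (R2), consider first the address round of $a$. The first two claimed words lie in $I_a$, so the only payload types that can appear are the two belonging to $a$. The test then checks all six words of the address.

In a data test, $\mathsf A_a$ and $\mathsf B_b$ attach. The X cell is filled exactly when a type with inputs $(a,b)$ is present. The pair $(u_4,u_5)$ identifies a glue on its axis, so the test passes exactly when the outputs of that type are $a',b'$. Finally, the bucket contains the inputs of exactly $r$ present types, so just one candidate passes all $r$ tests.

This argument also shows that only types chosen in rounds $1,\dots,j$ can appear in a test of round $j$. That gives (R3).

## 5. Proof of Theorem 2

We describe one assembly and then apply Lemma 6. All its rectangles come from a single plotter, which depends only on $V$. A flag in each message selects one of the plotter's tasks below. The numerical parameters occupy $O(\log n)$ bits and are passed on in the messages.

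### Step 1: recovering the string

Besides test boxes, we use three sorts of columns of height 16. Each has private types, joined upwards by strength-2 glues.

- A *lift* for $\sigma\in\{\text{null},\texttt0,\texttt1,\texttt{end}\}$ grows from its own strength-2 floor symbol and shows $\sigma$ on top.
- An *igniter* grows from its own strength-2 floor symbol. Its bottom tile outputs `go` eastwards.
- A *launcher* starts from `go` on the west and its own strength-1 floor symbol, and shows `start` on top. Without `go`, the whole column is a hole.

For each possible nonempty hole of a box or launcher, we add a *plug*. It has one private type per cell of the hole, joined by strength-2 glues along a spanning tree rooted at the top right cell. The root's input is a strength-2 interface symbol from the north. By Lemma 9 the plugs exist, and they need $O(1)$ interface symbols and $O(\ell)$ types.

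Let $L=n^{\kappa_1}$, for a constant $\kappa_1$ chosen below, and let $W=2Ln^{6r}$. Round $j$ takes place in a *strip* of height 16 with columns $[0,W)$. Starting at column $2Li$, candidate $i$ is laid out from west to east as an igniter, its test boxes, a launcher, and $L-1$ lifts. All other columns are null lifts. The launcher and the $L-1$ lifts spell a message containing $(i_1,\dots,i_{j-1},i)$, padded to length $L$.

Evaluate the strip from west to east. By (R2), only the launcher of candidate $i_j$ is built. Its message starts a rectangle $\mathcal R_j$ on top of the strip. For $j<R$, we specify this rectangle as follows.

- It has columns $[0,W)$ and height $W^3$.
- Its near symbols are the appropriate plug symbol above the top right cell of each nonempty hole, and null elsewhere. No hole lies under the successful message, so the plug symbols are in appended columns.
- Its far symbols form the floor of strip $j+1$.

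The plotter knows its own position from $i_j$. By (R1) and (R3), it can compute each symbol in time $n^{O(1)}$. Column numbers have $O(\log^2n)$ bits, so the exponent does not depend on $\kappa_1$. Choose $\kappa_1$ larger than this exponent. Then the messages are easy and (3) holds. Once $\mathcal R_j$ is built, the plugs complete strip $j$.

To begin the process, the seed grows a hard-coded row of $\lceil\log^3n\rceil$ tiles, starting in column 0. This row presents a message containing the parameters, which starts a rectangle $\mathcal R_0$ with columns $[0,W)$ and height $W^3$. The far symbols of $\mathcal R_0$ are the floor of strip 1. Each near symbol is a strength-2 glue that attaches one inert tile, so the seed's row is completed to width $W$. Here the plotter first extends its tape to length $L$ and then proceeds as for an easy message. The run is admissible because $\log W=O(\log^2n)$.

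The seed row, the rectangles $\mathcal R_0,\dots,\mathcal R_{R-1}$ and the $R$ strips form the *stack*. It has width $W$ and height $H_0=1+R(W^3+16)$. It is full except for the holes of the last strip. On top it presents a message that determines $s$.

### Step 2: dividing the target into bricks

Put $w=W\lfloor c^{1/4}/W\rfloor$. We have $W=n^{O(r)}$, so by choosing $\kappa$ large we can make $w$ exceed any prescribed power of $W+t$. In particular, we may assume $H_0\le w$. For large $n$, both $\log c$ and the length of $V(s)$ are at most $W+t$.

Divide the columns of every $c\times c$ block, in the same way, into consecutive *slots*. Each slot has width $w$, except the last, whose width lies in $[w,2w)$.

A *bar* is the scaled copy of a maximal horizontal run of points of $S$. Split each bar into a lower half of height $\lfloor c/2\rfloor$ and an upper half of height $\lceil c/2\rceil$. If the bar has slots $1,\dots,M$, define *bricks* $Z_0,\dots,Z_M$ as follows. Brick $Z_i$ occupies the slots $\{i,i+1\}\cap[1,M]$, in the lower half for even $i$ and in the upper half for odd $i$. These bricks partition the bar. Link $Z_{i-1}$ to $Z_i$ along their common horizontal boundary in slot $i$.

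Take a canonical spanning tree of the adjacency graph of the bars. For each of its edges, link the two bricks that touch in the leftmost slot shared by the two bars. The links now form a tree on all the bricks, and different links use disjoint horizontal segments.

Root the tree at the brick $Z_0$ of a lowest bar. The root has width $w$, and its only child is $Z_1$. Given $S,c,w$ and the name of a brick, its position, parent and children can be computed in time $(W+t)^{O(1)}$. To do so, root the tree of bars, and direct the path in each bar away from the brick where that bar is entered.

Each non-root brick is built by Lemma 7, upwards or downwards. Its parent presents a message of length $w$ at the left end of their link, containing $S,c,w$ and the brick's name. The brick's near and far symbols spell the messages for its children and are null elsewhere. A child on the near side uses a different slot from the parent, so its message lies in appended columns. For large $\kappa$ these messages are easy. Bricks have width less than $4w$, and $(4w)^3\le\lfloor c/2\rfloor\le c<2^w$, so (3) holds.

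### Step 3: the root brick

Place the stack in the lower left corner of the root brick. Its last message starts a rectangle $\mathcal R_R$, whose plotter acts in three phases.

1. It extends the tape to columns $[0,W)$, naming the plug symbols for the last strip as before.
2. It decodes $s$, runs $V(s)$, and computes $c$ and $w$. For workspace, it appends one cell on the right for each step of this computation. The computation has $(W+t)^{O(1)}$ steps, which is fewer than $w-W$ for large $\kappa$.
3. It extends the tape to columns $[0,w)$, writes the message for $Z_1$ as its far symbols, and specifies the height $\lfloor c/2\rfloor-H_0$.

The near symbols in columns $x\ge W$ depend only on $x\bmod W$, so they can be named before $w$ is known. In each interval $[iW,(i+1)W)$ they spell an easy message of length $L$. This message builds a downward $W\times H_0$ rectangle with null near and far symbols, and it satisfies (3). Since $W$ divides $w$, these rectangles fill the space beside the stack exactly.

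At any time, let $\lambda\ge L$ be the number of cells from the start cell to the right end. The plotter of $\mathcal R_R$ has then made $O((W+\lambda)^2)$ steps, which is less than $2^{\lambda-1}$. It makes $O(w^2)=O(\sqrt c)$ steps in total. So its run is admissible.

The regions described are disjoint, and each can be filled in the order given. We obtain an assembly $\alpha$ with domain exactly $S^c$.

### Step 4: uniqueness

Suppose a type fits at a location $z$ of $\alpha$. We show that it is the type of $\alpha$ at $z$.

*The type has one input.* By construction, every strength-2 output in $\alpha$ is used. In particular, a box cell with one input has a type for every value it can receive, and `start` and plug symbols are shown only where a rectangle or plug was built. A type is determined by its inputs, so the claim follows.

*The type is a two-input type from Lemma 7.* Its key glue is presented at $z$, and is used there. So the tile at $z$ has the same input sides. It therefore has the same input glues, and is the same type.

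*The type is any other two-input type.* Then $z$ is a box or launcher cell for which the type is meant, for the following reasons.

- A non-payload type needs a private glue or a floor symbol that is presented only to its own cell.
- A type $\mathsf A,\mathsf B,\mathsf C$ or $\mathsf D$ needs an address glue that is presented only to a cell with that letter.
- A type $\mathsf X$ needs two data glues, and these are presented together only at an X cell.

Plugs present none of the glues that these types accept. So all the inputs were supplied during evaluation, and evaluation placed the type at $z$.

By Lemma 6, $\alpha$ is uniquely produced. In particular, it does not matter whether a failing test grows before or after its plug.

### Step 5: the number of types

There are $4g+qr\le n-n/\ln^2n$ payload types. The boxes use $O(h\ell)=O(n/\log^3n)$ types, and everything else uses $O(\log^3n)$. For large $n$, the total is at most $n$. ∎

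### Proof of Theorem 1

Since $K^*_{sa}\le n$, Proposition 5 gives $K(\tilde S)\le F(n)+O(E(n))$.

For the other direction we may assume that $n$ is large. Apply Theorem 2 with $V=U$, with $n-1$ types, and with $r=\lfloor\log(n-1)\rfloor$. Since $K^{(2)}_{sa}>n-1$, a shortest program for $\tilde S$ must violate the length hypothesis. Hence
$$K(\tilde S)\ge F(n-1)-O(E(n))=F(n)-O(E(n)).$$

It follows that $n\sim k/(3\log k)$ and $\ln n\sim\ln2\cdot\log k$. Substituting these into $k/n=\log\bigl(16n^3/(e^3\ln^4n)\bigr)+o(1)$ gives (1). ∎

### Proof of Corollary 3

Let $V$ map the binary expansion $s$ of $N$ to a one-point set together with $c=N$. Take the least $n\ge n_0$ for which the length hypothesis of Theorem 2 holds with $r=\lfloor\log n\rfloor$. This $n$ satisfies (1). Also $c_0=2^{O((\log\log N)^2)}\le N$ for large $N$, so Theorem 2 gives the upper bound.

Outside a set of density zero, $N$ has Kolmogorov complexity at least $\log N-\log\log N$. For these $N$, Proposition 5 gives the matching lower bound. ∎

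## 6. Non-diagonal strengths: proof of Theorem 4

**The upper bound on $K$.** A system with $n$ types is described by its seed, its temperature, and $2n^2$ strengths between opposite sides. Strengths may be capped at the temperature. So for finite $\tau$, $O(n^2\log\tau)$ bits suffice.

For any $\tau$, the dynamics are determined by which types can attach in which neighbourhoods. This is a pattern of $n(n+1)^4$ linear forms in $2n^2+1$ variables. By (2), there are $2^{O(n^2\log n)}$ such patterns. Enumerating them as in Proposition 5 gives $K(\tilde S)=O(n^2\log n)$.

**The lower bound on $K$.** As in [2], we store the program in the strength function. Given a large budget $n$, redefine $\ell$ so that $d=4^\ell$ lies in $(n/20,n/5]$. Put $\theta=\min(d,\lfloor\tau/10\rfloor)\ge2$. Use temperature $10\theta$, and replace the strengths 1 and 2 in the construction above by $5\theta$ and $10\theta$.

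Replace the three kinds of test by a single kind, with this core:

```
 1 1 1 7 7 7 7
 1 2 A X C 6 7
 1 2 3 B 5 6 7
 1 2 3 4 5 6 7
```

Identify the numbers in $[0,d)$ with pairs of $\ell$-bit words. Wires 1–6 are inbound, and cells A, B, C have at most $d$ types each.

- Cell A receives a number $a$ on wires 1, 2 and outputs a glue $\xi_a$ eastwards.
- Cell B receives a number $v<\theta$ on wires 3, 4 and outputs $\eta_v$ northwards.
- Cell C receives a number $j$ on wires 5, 6 and outputs $\zeta_j$ westwards.

For each $j<d$, a type $\mathsf X_j$ has three inputs: $\omega_j$ on the west, $\sigma$ on the south and $\zeta_j$ on the east. Its north output has strength $10\theta$. This glue alone starts the outbound wire 7, whose delivered and claimed words are both $0^\ell$.

For a matrix with entries $y_{aj}\in\{0,\dots,\theta-1\}$, set
$$\mathrm{str}(\xi_a,\omega_j)=3\theta+y_{aj},\qquad\mathrm{str}(\eta_v,\sigma)=4\theta-v,\qquad\mathrm{str}(\zeta_j,\zeta_j)=3\theta,$$
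symmetrically. These glues have no other interactions. Any two of the three inputs total at most $8\theta$, so the system is oriented. Given `go`, the test $(a,v,j)$ passes exactly when $y_{aj}\ge v$.

There is one round for each pair $(a,j)$ with $a<d/2$ and $j<d$. It chooses $y_{aj}$ freely and sets $y_{a+d/2,\,j}=\theta-1-y_{aj}$. Candidate $v$ consists of the two tests $(a,v,j)$ and $(a+d/2,\ \theta-1-v,\ j)$. Both pass exactly when $v=y_{aj}$.

Lemma 9 holds with the same proof, and (R1)–(R3) hold with $r=1$. So Steps 1–4 of Section 5 apply. The only new case in Step 4 is $\mathsf X_j$. It needs all three inputs, so it fits only at an X cell where evaluation placed it.

The system has at most $4d+O(\ell2^\ell+\log^3n)\le n$ types. It can carry any program of length at most
$$\tfrac12d^2\log\theta-1=\Omega\bigl(n^2\log\min(n,\tau)\bigr).$$
Take the budget to be one less than the minimum for $\tilde S$. A shortest program for $\tilde S$ must then exceed this length, which proves the lower bound. ∎
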